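# A short proof of the Gallai–Edmonds theorem for weighted matching polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ku and Wong extended the Gallai–Edmonds structure theorem to every root of the weighted matching polynomial. We give a short proof that starts from the definition. The vertex recurrence yields an inequality between the two ends of an edge. Gallai's lemma and the stability lemma then follow, independently of each other, by applying this inequality after a generic change of one vertex weight. The proof uses neither path trees nor the Heilmann–Lieb path identity. It also gives Spier's refinements of the theorem.

## 1. The theorem

A *weighted graph* $G$ is a finite simple graph with a real weight $r_v$ on each vertex and a positive weight $\lambda_e$ on each edge. Subgraphs inherit the weights. The *weighted matching polynomial* of $G$ is the monic polynomial

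$$
\eta(G)=\sum_{M}\ \prod_{e\in M}(-\lambda_e)\prod_{v\notin V(M)}(x-r_v),
$$

where $M$ runs over all matchings of $G$. In particular $\eta(\varnothing)=1$. Taking $\lambda_e=|w(e)|^2$ and $r_v=w_1(v)$, and expanding the last product, gives the polynomial $\eta_{(w,w_1)}(G,x)$ of Ku and Wong [7].

Fix a real number $\theta$. (There are no other roots; see the remark at the end of Section 3.) Let $m(G)\ge 0$ be the multiplicity of $\theta$ as a root of $\eta(G)$.

A vertex $v$ is *essential*, *neutral* or *positive* according as $m(G-v)$ is less than, equal to or greater than $m(G)$. We call this its *type*. Lemma 1 shows that the difference is at most one, so this agrees with the usual definition. A vertex is *special* if it is not essential but has an essential neighbour.

Write $D(G)$, $N(G)$ and $A(G)$ for the sets of essential, neutral and special vertices. Write $P(G)$ for the set of positive vertices that are not special. A graph $G$ is *critical* if all its vertices are essential and $m(G)=1$.

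**Theorem** (Ku and Wong). *Let $G$ be a weighted graph.*

**(i) Gallai's lemma.** *If $G$ is nonempty and connected and all its vertices are essential, then $m(G)=1$.*

**(ii) Stability.** *Every special vertex $u$ is positive, and*

$$
D(G-u)=D(G),\quad N(G-u)=N(G),\quad P(G-u)=P(G),\quad A(G-u)=A(G)\setminus\{u\}.
$$

**(iii) Structure.** *Put $A=A(G)$. The graph $G-A$ has no special vertices and has the same sets $D$, $N$, $P$ as $G$. Exactly $|A|+m(G)$ of its components are critical, and these are the components of $G[D(G)]$. Every other component $H$ has $m(H)=0$.*

This comprises Theorem 5.11 and Corollaries 5.12–5.14 in the arXiv version of [7]. The case $r_v=0$, $\lambda_e=1$, $\theta=0$ gives the classical decomposition of Gallai and Edmonds [8, §3.2].

## 2. Earlier proofs and what is new

Godsil [2] introduced the vertex types for unweighted graphs and proved that special vertices are positive. Ku and Chen [6] proved the theorem for unweighted graphs. Bencs and Mészáros [1] extended that case to infinite graphs of bounded degree.

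The two proofs of the weighted theorem that I know both rest on the Heilmann–Lieb path identity [4]:

$$
\eta(G-u)\,\eta(G-v)-\eta(G)\,\eta(G-u-v)=\sum_{Q}\Big(\prod_{e\in Q}\lambda_e\Big)\,\eta(G-V(Q))^2,
$$

where $Q$ runs over the paths joining two distinct vertices $u$ and $v$.

- **Ku and Wong** [7] use path trees to obtain interlacing, and the identity to develop a theory of essential paths. They prove stability by an induction that deletes edges, with a separate analysis of special vertices of degree two.
- **Spier** [9] gave the simplest earlier proof known to me, and sharpened the theorem. He turns the identity into a contraction formula for branched continued fractions (Lemma 9). He works out its consequences for a pair of vertices (Propositions 20–24) and then proves stability (Theorem 29). See [10, §2.1] for a recent account.

In both, Gallai's lemma is deduced from stability.

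**What is new** is the proof, which is simpler in three ways.

1. The path identity is not needed. Nor are path trees, essential paths, the contraction formula and its case analysis, or edge deletion. They are replaced by one inequality, Lemma 2.
2. Gallai's lemma follows from that inequality in a few lines, without stability.
3. Stability follows by applying the same inequality to one edge in three graphs, with no induction.

Some ingredients are known. Lemma 1 collects standard facts of Heilmann and Lieb [4] and Godsil [2, 3], and the differentiated recurrence used to prove it appears in [9]. Given Lemma 1(a), the statement of Lemma 2 is equivalent to the positivity of special vertices, which [7] derives from the path identity. Changing weights is also not new in itself. It is standard for diagonal entries of Hermitian matrices [5], and I recall it being used in Spier's treatment of stability, together with the contraction formula.

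No result from the literature is assumed below.

## 3. The proof

### Two lemmas

**Lemma 1.** *Let $G$ be a weighted graph.*

*(a) $|m(G-u)-m(G)|\le 1$ for every vertex $u$.*

*(b) If $uz$ is an edge and $u$ is not positive, then $m(G-u-z)\ge m(G-u)$.*

*(c) If $G$ has no essential vertex, then $m(G)=0$.*

*Proof.* Sorting the matchings by the partner of $u$, if any, gives

$$
\eta(G)=(x-r_u)\,\eta(G-u)-\sum_{z\sim u}\lambda_{uz}\,\eta(G-u-z).
$$

So the rational functions $f=\eta(G)/\eta(G-u)$ and $f_z=\eta(G-u)/\eta(G-u-z)$ satisfy

$$
f=x-r_u-\sum_{z\sim u}\frac{\lambda_{uz}}{f_z},
\qquad
f'=1+\sum_{z\sim u}\frac{\lambda_{uz}\,f_z'}{f_z^2}. \tag{1}
$$

Each $f_z$ is a quotient of the same kind as $f$, for a smaller graph. By induction, $f'\ge1$ at all but finitely many real points, and hence by continuity at every real point that is not a pole. The same holds for each $f_z$. Thus the real zeros of $f$ and of each $f_z$ are simple. By the first formula in (1), the real poles of $f$ are simple too. This proves (a).

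If $u$ is not positive, then $f$ has no pole at $\theta$, so $f'$ is bounded near $\theta$. By (1), $f'\ge\lambda_{uz}/f_z^2$ on a punctured real neighbourhood of $\theta$. So $f_z$ does not vanish at $\theta$, which is (b).

Finally, the product rule gives $\eta(G)'=\sum_v\eta(G-v)$. If $m(G)\ge1$, the left side vanishes at $\theta$ to order exactly $m(G)-1$. Some summand must then vanish to order less than $m(G)$. This proves (c). ∎

Suppose $H_t$ is obtained from a weighted graph $H$ by adding a real number $t$ to the weight of one vertex $v$. The definition of $\eta$ gives

$$
\eta(H_t)=\eta(H)-t\,\eta(H-v). \tag{2}
$$

We use (2) first with a particular $t$, and then with a generic $t$.

**Lemma 2.** *If $uz$ is an edge of a weighted graph $G$ and $m(G-z)<m(G-u)$, then $u$ is positive.*

*Proof.* Suppose $u$ is not positive, and put $\ell=m(G-u)$. Then $f=\eta(G)/\eta(G-u)$ has a finite real value $t$ at $\theta$. Add $t$ to the weight of $u$ to get $G_t$. By (2), $\eta(G_t)=(f-t)\,\eta(G-u)$, so $m(G_t)\ge \ell+1$. By (2) again,

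$$
\eta(G-z)=\eta(G_t-z)+t\,\eta(G-u-z).
$$

Both terms on the right are divisible by $(x-\theta)^\ell$: the first by Lemma 1(a) for $G_t$, and the second by Lemma 1(b) for $G$. Hence $m(G-z)\ge \ell$, a contradiction. ∎

### Perturbing a vertex

In (2), let $j=\min\{m(H),m(H-v)\}$ and expand in powers of $x-\theta$. The coefficient of $(x-\theta)^j$ has the form $a-tb$ with $(a,b)\ne(0,0)$, and all lower coefficients vanish. So $m(H_t)=j$ for all but at most one $t$.

Given a vertex $v$ of $G$, we can therefore change its weight, avoiding finitely many values, to get a weighted graph $G^*$ with

$$
\begin{aligned}
m(G^*)&=\min\{m(G),\ m(G-v)\},\\
m(G^*-y)&=\min\{m(G-y),\ m(G-y-v)\}\qquad\text{for every vertex }y\ne v.
\end{aligned}\tag{3}
$$

We call this *perturbing $v$*. Note that $G^*-v=G-v$.

### Proof of (i)

Let $k=m(G)$, so that $m(G-y)=k-1$ for every vertex $y$. Perturb any vertex $v$. By (3), $m(G^*)=k-1$, and $m(G^*-y)\le k-1$ for every $y$, with equality for $y=v$.

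Thus $G^*$ has no positive vertex. By Lemma 2, the function $y\mapsto m(G^*-y)$ takes the same value at both ends of every edge. Since $G^*$ is connected, this function is identically $k-1$. So $G^*$ has no essential vertex, and Lemma 1(c) gives $k-1=0$. ∎

### Proof of (ii)

Let $k=m(G)$ and let $z$ be an essential neighbour of $u$. Then $m(G-z)=k-1<m(G-u)$. By Lemma 2, $u$ is positive, so $m(G-u)=k+1$.

We claim that *$u$ is positive in $G-v$ for every $v\ne u$.* By Lemma 1(a), $m(G-u-v)\ge k$. This proves the claim if $v$ is essential, since then $m(G-v)=k-1$.

Suppose $v$ is not essential, so that $v\neq z$. Perturb $v$. By (3),

$$
m(G^*)=k,\qquad m(G^*-z)\le k-1,\qquad m(G^*-u)\ge k.
$$

Lemma 2 for $G^*$ gives $m(G^*-u)=k+1$. Hence $m(G-v-u)\ge k+1$ by (3). On the other hand, $m(G-v-z)\le m(G-z)+1=k$. Lemma 2 for $G-v$ now proves the claim.

By the claim, $m(G-u-v)=m(G-v)+1$. Subtracting $m(G-u)=m(G)+1$ gives

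$$
m(G-u-v)-m(G-u)=m(G-v)-m(G).
$$

So every $v\ne u$ has the same type in $G-u$ as in $G$. Since $u$ is not essential, $v$ also has the same essential neighbours in both graphs. The four equalities follow. ∎

### Proof of (iii)

Delete the vertices of $A$ one at a time. By (ii), the sets $D$, $N$, $P$ do not change, $G-A$ has no special vertex, and $m(G-A)=m(G)+|A|$.

The polynomial $\eta$ is multiplicative over components. So $m$ is additive over components, and the type of a vertex can be computed within its component.

Since $G-A$ has no special vertex, each of its components either consists of essential vertices or contains none. Components of the first kind are critical by (i), and they are the components of $G[D(G)]$. Components of the second kind have $m=0$ by Lemma 1(c). By additivity, there are exactly $m(G)+|A|$ of the first kind. ∎

This completes the proof of the theorem.

**Remark.** Nothing is lost by taking $\theta$ real. If $\operatorname{Im}x>0$, the first formula in (1) shows by induction that $f(x)$ is finite with positive imaginary part. Hence $\eta(G)=f\,\eta(G-u)$ is nonzero at $x$, again by induction. Since $\eta(G)$ has real coefficients, all its roots are real. This is the argument of Heilmann and Lieb [4].

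## 4. Spier's refinements

This section is not needed for the theorem. It shows that the same method gives the two sharper statements of [9, Theorem 29 and Corollary 32].

**Proposition** (Spier). *Let $G$ be a weighted graph.*

*(a) If $u$ is special and $v\ne u$, then $\eta(G)/\eta(G-v)$ and $\eta(G-u)/\eta(G-u-v)$ take the same value in $\mathbb R\cup\{\infty\}$ at $\theta$.*

*(b) Every nonempty set $S\subseteq A(G)$ has neighbours in at least $|S|+1$ components of $G[D(G)]$.*

*Proof.* (a) By (ii), both values are $0$ if $v$ is essential, and both are $\infty$ if $v$ is positive.

Let $v$ be neutral, let $k=m(G)$, and let $z$ be an essential neighbour of $u$. Let $t$ be the value of $\eta(G)/\eta(G-v)$ at $\theta$, and add $t$ to the weight of $v$ to get $G_t$. By (2), $m(G_t)\ge k+1$. By (ii), $m(G-u)=m(G-u-v)=k+1$, so (2) also gives $m(G_t-u)\ge k+1$.

Next, $m(G_t-z)\le k$. Otherwise Lemma 1(a) would give $m(G-z-v)\ge k$, and then (2) would give $m(G-z)\ge k$, although $z$ is essential.

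By Lemma 2, $u$ is positive in $G_t$, so $m(G_t-u)\ge k+2$. Therefore

$$
\frac{\eta(G-u)}{\eta(G-u-v)}-t=\frac{\eta(G_t-u)}{\eta(G-u-v)}
$$

vanishes at $\theta$.

(b) Delete $A(G)\setminus S$, and let $H$ be the union of those components of the remaining graph that meet $S$. By (ii), $A(H)=S$ and $D(H)=D(G)\cap V(H)$. Since $S$ is nonempty, $H$ has an essential vertex, so $m(H)\ge1$. By (iii), $H-S$ has at least $|S|+1$ critical components. Each is a component of $G[D(G)]$, and each has a neighbour in $S$ by the choice of $H$. ∎
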